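\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\osc}{osc}

\title{Particle systems and the supercooled Stefan problem: Optimal strong approximation up to the critical window}
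\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A barrier absorbs a Poisson cloud of Brownian particles on the half line and advances by $a<1$ for each of them. Blore, Flynn and Hambly proved that it grows like $K_a\sqrt t$, with Gaussian fluctuations of order $t^{1/4}$. We solve the Volterra equation for the limiting Gaussian process, and couple the barrier to this process with an error of order $\log t$ and exponential tails. This order is optimal. The estimate is uniform in $a$, and shows that the fluctuations are Gaussian exactly in the range $(1-a)^3t\to\infty$. It also gives a law of the iterated logarithm. The same results hold for off-lattice 1D-MDLA. When the two models use the same particles, we show that their distance is almost surely asymptotic to $\frac{aK_a^2}{4(1-a)}\log t$.
\end{abstract}

\section{Introduction}

Fix $0<a<1$. Start particles from the points of a unit rate Poisson process on $(0,\infty)$, and let them perform independent standard Brownian motions $W^i$. A barrier $\xi$, initially at the origin, absorbs every particle that it meets and advances by $a$ for each one:
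\begin{equation}\label{model}
\tau_i=\inf\{t\geq0:W^i_t\leq\xi_t\},\qquad \xi_t=a\sum_{i}\mathbf 1_{\{\tau_i\leq t\}}.
\end{equation}
An advance may cover further particles. If the barrier is hit at time $t$, it moves by $an$, where $n\geq1$ is least such that $[\xi_{t-},\xi_{t-}+an]$ holds exactly $n$ particles not absorbed before $t$.

Blore, Flynn and Hambly \cite[Theorem 1.1]{BFH} proved a law of large numbers, a sub-Gaussian bound and a functional central limit theorem for $\xi$, for each fixed $a$. Their limit theorem has no rate, and its covariance is given implicitly by integral equations. In this paper we find the limit explicitly, the order of the error, and the full range of $(a,t)$ in which the limit theorem holds.

\subsection{One dimensional MDLA}

In off-lattice one-dimensional multi-particle diffusion limited aggregation (1D-MDLA), the barrier $\bar\xi$ advances by exactly $a$ whenever it is hit. The other particles covered by this advance are absorbed but do not move the barrier. We call them \emph{lost}. It is shown in \cite[Theorem 1.2]{BFH} that the two models can be coupled so that $\sup_{s\leq t}|\xi_s-\bar\xi_s|=o(t^{1/4})$ in probability.

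\subsection{The supercooled Stefan problem and its linearisation}

The supercooled Stefan problem with constant initial data $a$ has a similarity solution with free boundary $K\sqrt t$, where $K=K_a$ is determined by
\begin{equation}\label{defI}
a=KI(1),\qquad I(z):=\int_0^\infty v^{z-1}e^{-Kv-v^2/2}\,\dd v .
\end{equation}
Consider the Ornstein--Uhlenbeck operator $-\partial_{xx}+x\partial_x$ on $[K,\infty)$, with Neumann condition at $K$. Let $0=\lambda_0<\lambda_1<\cdots$ be its eigenvalues, and let $\varphi_n$ be its eigenfunctions, normalised in $L^2(e^{-(x^2-K^2)/2}\dd x)$. Set
\begin{equation}\label{defrho}
\rho(\theta)=K\sum_{n\geq0}\varphi_n(K)^2\,\theta^{\lambda_n},\qquad 0<\theta<1.
\end{equation}
Equivalently, by Lemma \ref{resolvent}, $\rho$ has moments $\int_0^1\theta^z\rho(\theta)\dd\theta=KI(z+1)/I(z+2)$. For a standard Brownian motion $\beta$, define
\begin{equation}\label{defG}
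G_t=\sqrt{aK}\left(\beta_{\sqrt t}+\int_0^1\beta_{\theta\sqrt t}\,\rho(\theta)\,\dd\theta\right).
\end{equation}
This Gaussian process is self-similar of index $1/4$. We shall see that $G_t$ has variance $\sigma_a^2\sqrt t$, where
\begin{equation}\label{defsigma}
\sigma_a^2=\frac{aK}{2\pi}\int_{-\infty}^{\infty}\left|\frac{I(1/2+iy)}{I(5/2+iy)}\right|^2\dd y .
\end{equation}

\subsection{Main Results}

We write $\kappa=1-a$, and let $\zeta$ stand for either $\xi$ or $\bar\xi$.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every $0<a<1$ one can construct, on an extension of the probability space of $\zeta$, a process $G$ of the form \eqref{defG} such that for all $t,x\geq0$,
\[
\PP\left(\sup_{s\leq t}\big|\zeta_s-K_a\sqrt s-G_s\big|>\frac{Ca}{\kappa^2}\Big(\log(2+\kappa^3t)+x\Big)\right)\leq e^{-x}.
\]
In particular, $\zeta_t=K_a\sqrt t+G_t+O(\log t)$ almost surely.
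\end{theorem}

By self-similarity of $G$, this contains the functional central limit theorem of \cite[Theorem 1.1]{BFH}. The growth in $t$ and the prefactor are each of the best possible order, in the following sense.

\begin{proposition}\label{optimal}
For any coupling of $\zeta$ and $G$, almost surely
\[
\liminf_{t\to\infty}\frac1{\log t}\sup_{s\leq t}|\zeta_s-K_a\sqrt s-G_s|\geq \frac a{16}.
\]
At $t=\kappa^{-3}$ we have $\PP(|\zeta_t-K_a\sqrt t-G_t|>a\kappa^{-2})\geq c$, for an absolute constant $c>0$.
\end{proposition}

\begin{corollary}\label{cor}
Let $\Xi_{a,t}=(\zeta_t-K_a\sqrt t)/(\sigma_at^{1/4})$, and let $\Phi$ be the standard normal distribution function.
\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that
\[
\sup_y|\PP(\Xi_{a,t}\leq y)-\Phi(y)|\leq C(\kappa^3t)^{-1/4}\log(2+\kappa^3t).
\]
Along any sequence of pairs $(a,t)$, the variable $\Xi_{a,t}$ converges in distribution to a standard normal if and only if $\kappa^3t\to\infty$.
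\item[(ii)] If $a\to1$ and $\kappa^3t\to\infty$, then $\kappa^{5/4}t^{-1/4}(\zeta_{st}-K_a\sqrt{st})_{s\geq0}$ converges in distribution, uniformly on compact sets, to $\big(s^{-1/2}\int_0^{\sqrt s}\beta_v\,\dd v\big)_{s\geq0}$.
\item[(iii)] For fixed $a$, the set of limit points of $\Xi_{a,t}/\sqrt{2\log\log t}$ as $t\to\infty$ is almost surely $[-1,1]$.
\end{enumerate}
\end{corollary}

The two models first differ on the logarithmic scale.

\begin{theorem}\label{gap}
Fix $0<a<1$ and construct $\xi$ and $\bar\xi$ from the same particles. Then
\[
\lim_{t\to\infty}\frac{\xi_t-\bar\xi_t}{\log t}=\frac{aK_a^2}{4(1-a)}\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
By Lemma \ref{resolvent}, $G$ solves the Volterra equation of \cite[Theorem 4.1]{BFH} with a forcing term of variance $aK_a\sqrt t$. The factor $a$ comes from the rescaling $N=\sqrt t/a$ used there, and appears to have been dropped from the covariance in \cite[Theorem 1.1]{BFH}. Unlike \cite[Theorem 4.1]{BFH}, our results concern constant initial intensity only.
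\end{remark}

\subsection{Related literature and outline}

Models of the type \eqref{model} were studied by Malyshev and Zamyatin \cite{MZ}. On the lattice, Kesten and Sidoravicius \cite{KS} proved that subcritical MDLA grows like $\sqrt t$. Dembo and Tsai \cite{DT} found the critical scaling limit for the lattice version of \eqref{model}; see \cite{BFH2} for Brownian particles. Elboim, Nam and Sly \cite{ENS} found the scaling limit of critical lattice MDLA, and announced a non-Gaussian limit in the window $t\asymp|1-a|^{-3}$. Corollary \ref{cor} covers, off the lattice, the whole subcritical side of this window. Convergence rates for particle approximations in the presence of blow-ups are the subject of \cite{QS}.

We follow Kurtz's approach to density dependent Markov chains \cite{Kurtz} (see also \cite{Prod}): we write the barrier as a time-changed Poisson process and apply the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}. Here, however, the jump rate is singular and depends on the whole past, and the linearised equation degenerates as $a\to1$. Moreover, simply replacing the random clock by its limit would cost about $t^{1/8}$. We deal with these points through a second order estimate for the absorbed mass (Proposition \ref{second}) and a multiscale coupling which removes the random clock (Lemma \ref{clock}).

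Several other ingredients come from earlier work. The conditional Poisson structure is used in \cite{Sly,BFH}, the weak feedback contraction in \cite{LS,BFH}, and the comparison of barriers in \cite{DT,BFH}. The identity \eqref{laplace} is of the kind exploited in \cite{BH}. The functions $I(z)$ are classical in first passage problems for square root boundaries \cite{Shepp}.

Section \ref{sec:det} treats deterministic barriers. Section \ref{sec:quant} rewrites the particle system and derives pathwise estimates. In Section \ref{sec:strong} we prove Theorem \ref{main} and its consequences. For MDLA this uses a bound on the number of lost particles, which is proved in Section \ref{sec:mdla} together with Theorem \ref{gap}. Two proofs are deferred to the appendices.

\section{Deterministic barriers}\label{sec:det}

Except in Section \ref{sec:gap}, the letters $C,c$ denote positive absolute constants, and $O(\cdot)$ and $\asymp$ are uniform in $a$. We use an auxiliary standard Brownian motion $W$, with $W^*_t=\max_{s\leq t}W_s$. The symbols $\EE^W,\PP^W$ integrate over $W$ only.

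We rescale to unit jumps by setting
\[
X_t=\xi_{a^2t}/a,\qquad \bar X_t=\bar\xi_{a^2t}/a .
\]
The rescaled trajectories form a Poisson process $\Pi$ on $C[0,\infty)$. Its intensity $\mu$ is the law of $x-W$ integrated against $a\,\dd x$ on $(0,\infty)$. A non-decreasing c\`adl\`ag barrier $f\geq0$ absorbs by time $t$ the set of paths
\[
\cA_t(f)=\{\omega:\omega_s\leq f_s\text{ for some }s\leq t\},
\]
which has $\mu$-mass
\begin{equation}\label{Gamma}
\Gamma(f)_t:=a\,\EE^W\sup_{s\leq t}(f_s+W_s).
\end{equation}
We use \eqref{Gamma} to define $\Gamma(f)$ for every locally bounded $f$.

It is often convenient to use $u=K\sqrt t$ as the time variable. We then write $f(u)$ in place of $f_t$, and set $\|f\|_u=\sup_{w\leq u}|f(w)|$ and $\id(u)=u$. The function $\Gamma(f)$ is non-decreasing. The map $\Gamma$ is monotone, is continuous along increasing pointwise limits, and satisfies
\begin{equation}\label{contract}
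\Gamma(f)(u)-\Gamma(g)(u)\leq a\sup_{w\leq u}\big(f(w)-g(w)\big),\qquad \Gamma(f^\lambda)=\Gamma(f)^\lambda,
\end{equation}
where $f^\lambda(u):=f(\lambda u)/\lambda$. The second identity is Brownian scaling.

For $b\geq0$, the function $\Phi(y/\sqrt t)-\Phi(b)$ solves the heat equation and vanishes on $y=b\sqrt t$. Time reversal and optional stopping give the usual form of the similarity solution: for $x\geq0$,
\begin{equation}\label{similarity}
\PP^W\Big(\max_{s\leq t}(b\sqrt s+W_s)-b\sqrt t-W_t\leq x\Big)=F_b\Big(\frac x{\sqrt t}\Big),\qquad F_b(x):=\frac{\Phi(b+x)-\Phi(b)}{1-\Phi(b)}.
\end{equation}
Here $F_b$ is concave and $F_b'(0)\leq C(1+b)$. Also $F_K'(0)=K/a$, and $F_K$ has mean $K/a-K$. Hence $\Gamma(\id)=\id$.

Integration by parts gives
\begin{equation}\label{recur}
zI(z)=KI(z+1)+I(z+2),\qquad I(2)=1-KI(1)=\kappa .
\end{equation}
Put $k=1+K$. Since $I(1)\asymp k^{-1}$ and $I(2)\asymp k^{-2}$, we have
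\begin{equation}\label{sizes}
K/a\asymp k\asymp\kappa^{-1/2}.
\end{equation}

\subsection{The linearised equation}

Let $\tau$ be the point where $K\sqrt s+W_s$ is largest on $[0,1]$. It is almost surely unique, since the difference of the maxima over two disjoint closed intervals has a density. Define
\[
\cL h(u)=a\,\EE^W h(u\sqrt\tau),\qquad \cQ h(u)=\int_0^1h(u\theta)\rho(\theta)\,\dd\theta,\qquad \cR h=h+\cQ h .
\]

\begin{lemma}\label{resolvent}
The function $\rho$ is non-decreasing, and for $z\geq0$,
\begin{equation}\label{rhofacts}
\int_0^1\theta^z\rho(\theta)\,\dd\theta=\frac{KI(z+1)}{I(z+2)},\qquad \rho(\theta)\leq C\Big(K^2+\frac K{\sqrt{1-\theta}}\Big).
\end{equation}
In particular $\int_0^1\rho=a/\kappa$ and $\|\cR h\|_u\leq\|h\|_u/\kappa$. For continuous $h$ we have $\cR h=\cL\cR h+h$.
\end{lemma}

\begin{proof}
Monotonicity is clear from \eqref{defrho}. For $w>0$ let
\[
g(x)=\frac1{I(w+1)}\int_0^\infty v^{w-1}e^{-xv-v^2/2}\,\dd v .
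\]
Then $g$ and $g'$ are bounded on $[K,\infty)$, $g''-xg'=wg$, and $g'(K)=-1$. With the inner product of $L^2(e^{-(x^2-K^2)/2}\dd x)$, it follows that $\langle g',f'\rangle+w\langle g,f\rangle=f(K)$ for every $f$ in the form domain. Taking $f=\varphi_n$ gives $\langle g,\varphi_n\rangle=\varphi_n(K)/(w+\lambda_n)$. Taking $f=g$ then gives
\[
\frac{I(w)}{I(w+1)}=g(K)=\sum_n\frac{\varphi_n(K)^2}{w+\lambda_n}.
\]
With $w=z+1$ this is the moment formula.

By Cauchy--Schwarz and \eqref{recur}, $I(w+2)^2\leq I(w+1)I(w+3)\leq(w+1)I(w+1)^2$. Monotonicity and \eqref{recur} therefore give
\[
\rho(\theta)\frac{1-\theta^w}{w}\leq\frac{KI(w)}{I(w+1)}\leq\frac{K(K+\sqrt{w+1})}{w}.
\]
The choice $w=1/(1-\theta)$ proves the bound on $\rho$.

Let $f_t=K\sqrt t+\epsilon t^{z/2}$, with $\epsilon\geq0$ and $z\geq1$. Stop the martingale $e^{-\omega_t-t/2}$ when $\omega$ hits $f$, and integrate against $\mu$. This gives
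\begin{equation}\label{laplace}
a=\int_0^\infty e^{-f_t-t/2}\,\dd\Gamma(f)_t=\int_0^\infty\Gamma(f)_t\,(\dot f_t+\tfrac12)\,e^{-f_t-t/2}\,\dd t .
\end{equation}
As $\tau$ is unique, the right derivative of $\Gamma(f)_t$ at $\epsilon=0$ is $m_zt^{z/2}$, where $m_z=a\EE^W\tau^{z/2}$. By \eqref{contract} we may differentiate the last integral under the integral sign. Integrating by parts again, we find
\[
\int_0^\infty e^{-K\sqrt t-t/2}\big(m_z\,\dd(t^{z/2})-t^{z/2}\,\dd(K\sqrt t)\big)=0,
\]
that is, $m_z\,zI(z)=KI(z+1)$. By \eqref{recur}, $(1-m_z)^{-1}=1+KI(z+1)/I(z+2)$, and this also holds for $z=0$. Thus $(1-\cL)\cR h=h$ when $h$ is a polynomial in $u$, and hence for every continuous $h$.
\end{proof}

The operator $\cQ$ gains almost half a derivative.

\begin{lemma}\label{smooth}
Suppose that $|h(w)-h(w')|\leq\sigma|w-w'|^{1/2}$ on $[0,u]$. Let $u'=(1-\ell)u$ with $0<\ell\leq1$. Then
\begin{align}
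|\cQ h(u)-\cQ h(u')|&\leq C\sigma\sqrt u\;\ell\,\big(K^2+K\log(e/\ell)\big),\label{Qmod}\\
|\cR h(u)-\cR h(u')|&\leq C\sigma\big(\sqrt{u-u'}+K^2(\sqrt u-\sqrt{u'})\big).\label{Rmod}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume that $\lambda:=1-\ell>0$. The kernel
\[
j(\theta)=\rho(\theta)-\lambda^{-1}\rho(\theta/\lambda)\mathbf 1_{\{\theta<\lambda\}}
\]
has integral zero, so $\cQ h(u)-\cQ h(u')=\int_0^1j(\theta)(h(u\theta)-h(u))\dd\theta$. Since $j\leq0$ on $(0,\lambda)$,
\begin{align*}
\int_0^1|j(\theta)|\sqrt{1-\theta}\,\dd\theta&=2\int_\lambda^1\rho(\theta)\sqrt{1-\theta}\,\dd\theta+\int_0^1\rho(\theta)\big(\sqrt{1-\lambda\theta}-\sqrt{1-\theta}\big)\dd\theta\\
&\leq C\ell\int_0^1\frac{\rho(\theta)\,\dd\theta}{\sqrt{\ell+1-\theta}}.
\end{align*}
Now \eqref{rhofacts} gives \eqref{Qmod}. For \eqref{Rmod}, use $K\ell\log(e/\ell)\leq K^2\ell+C\sqrt\ell$ and $\ell\sqrt u\leq2(\sqrt u-\sqrt{u'})$.
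\end{proof}

For perturbations with the modulus \eqref{Rmod}, the error in the linearisation is quadratic. The proof is in Appendix \ref{app:second}.

\begin{proposition}\label{second}
There is an absolute constant $C$ such that the following holds. If $u\geq C\sigma^2\kappa^{-2}$ and
\[
|h(w)-h(w')|\leq\sigma\big(|w-w'|^{1/2}+K^2|\sqrt w-\sqrt{w'}|\big)\qquad\text{on }[0,u],
\]
then $0\leq\Gamma(\id+h)(u)-u-\cL h(u)\leq C\sigma^2/\kappa$.
\end{proposition}

\section{Quantitative bounds}\label{sec:quant}

Let $\hat X$ be either $X$ or $\bar X$, and let $T_1<T_2<\cdots$ be its jump times. Let $L_t$ be the number of particles lost by time $t$, so that $L\equiv0$ for $X$.

\subsection{A rewriting as a time-changed Poisson process}

\begin{lemma}\label{explore}
There is a unit rate Poisson process $P$ such that
\begin{equation}\label{kurtz}
\hat X_t+L_t=P\big(\Gamma(\hat X)_t\big)\qquad\text{for all }t\geq0.
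\end{equation}
Let $\cF_t=\sigma(\hat X_s,L_s:s\leq t)$, and let $T$ be a fixed time or a jump time. Given $\cF_T$, the restriction of $\Pi$ to the complement of $\cA_T(\hat X)$ is Poisson with intensity $\mu$. The same holds at $T_n-$, that is, given $T_n$ and the earlier history, once the particle which hits at $T_n$ is removed.
\end{lemma}

\begin{proof}
We draw the graph of the barrier, including its vertical segments, as a staircase in the $(t,x)$ plane. A path is \emph{swept} once its graph meets the closed region below the staircase. The swept mass is $a\EE^W\max(x+W_t)$, the maximum being over the points $(t,x)$ of the staircase. It increases continuously, strictly and without bound as we extend the staircase upwards or to the right. We use this mass $v$ as a clock, and let $P(v)$ be the number of points of $\Pi$ swept so far.

For $X$, we move upwards while the height is less than $P(v)$, and to the right otherwise. For $\bar X$, we move to the right until a point is swept, then upwards by one unit, and repeat. These rules reproduce the two dynamics, and \eqref{kurtz} follows.

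Until the first point is found, the swept sets form a deterministic increasing family of mass $v$. So this point is found at a standard exponential value of $v$. Given this value, $\Pi$ remains Poisson on the unswept set. By induction, $P$ is a unit rate Poisson process and the conditional Poisson property holds each time a point is found. It holds at the other stated times because the exploration is deterministic between discoveries. Finally, $v\leq aP(v)+\sqrt t$ along the staircase and $P(v)/v\to1$. Hence the staircase reaches every time $t$.
\end{proof}

By the Koml\'os--Major--Tusn\'ady theorem (\cite{KMT}, \cite[Section 7.5]{EK}), an extension of the probability space carries a Brownian motion $B$ such that
\[
\PP\Big(\sup_{v\leq v_0}|P(v)-v-B(v)|>y\Big)\leq Cv_0^Ce^{-cy}\qquad\text{for all }v_0\geq1,\ y\geq0 .
\]
Our estimates involve parameters $U,R,D$ with
\begin{equation}\label{params}
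\log(2+\kappa^2U)\leq R\leq\kappa^2U,\qquad D=R/\kappa^2 .
\end{equation}
Note that $R\geq1$ and $D\leq U$. None of the processes that we construct depends on these parameters. We call an event \emph{typical} if its complement has probability at most $C(\kappa^2U)^Ce^{-cR}$. The following events are typical:
\begin{align}
&|P(v)-v|\vee B(v)\leq\kappa v/8+\kappa D&&\text{for all }v\geq0,\label{T1}\\
&|B(v)-B(v')|\leq\kappa\big(\sqrt{D|v-v'|}+D\big)&&\text{for all }v,v'\leq4U,\label{T2}\\
&|P(v)-v-B(v)|\leq\kappa D&&\text{for all }v\leq4U.\label{T3}
\end{align}
For \eqref{T1}, use exponential martingales with parameter $\pm\kappa/8$. For \eqref{T2}, take a union bound over the cells, and the pairs of points, of a grid of mesh $\kappa^{-2}$. For \eqref{T3}, note that $\kappa^{-2C}e^{-cR/\kappa}\leq C'e^{-cR/2}$.

\subsection{Consequences of the representation}

\begin{lemma}\label{apriori}
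If $f$ is bounded on $[0,U]$ and $f\leq(1+\kappa/2)\Gamma(f)+\kappa D$, then $f\leq4U$ and $\Gamma(f)\leq4U$ on $[0,U]$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\|(f-2\,\id)_+\|_U$. By \eqref{contract} and $\Gamma(\id)=\id$,
\begin{equation}\label{super}
\Gamma(2\,\id+\varepsilon)(u)\leq(2-\kappa)u+a\varepsilon .
\end{equation}
Thus $\varepsilon\leq(1+\kappa/2)a\varepsilon+\kappa D\leq(1-\kappa/2)\varepsilon+\kappa D$, and so $\varepsilon\leq2D\leq 2U$.
\end{proof}

The next statement is deterministic.

\begin{proposition}\label{pathwise}
Assume \eqref{T2}. Let $f:[0,U]\to[0,\infty)$ be bounded, put $A=\Gamma(f)$ and $M=B\circ A$, and suppose that
\begin{equation}\label{approx}
A\leq4U,\qquad |f-A-M|\leq C_1\kappa D\qquad\text{on }[0,U].
\end{equation}
Let $h=f-\id$ and $\phi=A-\id$. With constants depending only on $C_1$, and for $0<m\leq u\leq U$:
\begin{enumerate}
\item[(i)] any two such functions $f$ differ by at most $CD$;
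\item[(ii)] $|h(u)-h(u-m)|\leq C(\sqrt{Dm}+D)$;
\item[(iii)] $\|h-\cR M\|_U\leq CD$;
\item[(iv)] $|\phi(u)-\phi(u-m)|\leq C\big(\sqrt{Dm}\,(m/u)^{1/4}+D\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We repeatedly use that, for $\varepsilon,y\geq0$,
\begin{equation}\label{absorb}
\varepsilon\leq a\varepsilon+\kappa\sqrt{D\varepsilon}+\kappa y\quad\Longrightarrow\quad\varepsilon\leq D+2y .
\end{equation}
By \eqref{contract}, \eqref{T2} and \eqref{approx}, the uniform distance between two such functions satisfies this with $y=CD$. This proves (i). Similarly $A\leq u+\|h\|_u$ on $[0,u]$, so $\|h\|_u$ satisfies it with $y=\sqrt{Du}+CD$. Therefore
\begin{equation}\label{size}
\|h\|_u\leq C(\sqrt{Du}+D),\qquad A(u)\leq C(u+D),\qquad\|M\|_u\leq C\kappa(\sqrt{Du}+D).
\end{equation}

To control increments, we compare $f$ with a rescaled copy of itself. Let $m\leq u/2$, $\lambda=1-m/u$ and $\varepsilon=\|f-f^\lambda\|_u$. By \eqref{contract}, $\|A-A^\lambda\|_u\leq a\varepsilon$. With \eqref{size}, this gives $|A(w)-A(\lambda w)|\leq\varepsilon+C(m+D)$ for $w\leq u$. Hence
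\[
|M(w)-M(\lambda w)|\leq\kappa\sqrt{D\varepsilon}+C\kappa(\sqrt{Dm}+D).
\]
By \eqref{size} and $(1-\lambda)\sqrt u\leq\sqrt m$, a bound of the same form holds for $\|M-M^\lambda\|_u$. Now \eqref{approx} and \eqref{absorb} give $\varepsilon\leq C(\sqrt{Dm}+D)$. Since $f-f^\lambda=h-h^\lambda$, we obtain (ii), and also
\begin{equation}\label{Mmod}
|M(u)-M(u-m)|\leq C\kappa(\sqrt{Dm}+D).
\end{equation}
For $m>u/2$, both bounds follow directly from \eqref{size}.

Let $M^0$ be the linear interpolation of $M$ on a uniform grid of $[0,U]$ with mesh in $[D/2,D]$. By \eqref{Mmod}, $\|M-M^0\|_U\leq C\kappa D$, and $M^0$ satisfies the hypothesis of Lemma \ref{smooth} with $\sigma=C\kappa\sqrt D$. Put $h^0=\cR M^0$. For $u\geq CD$, Lemma \ref{resolvent}, \eqref{Rmod} and Proposition \ref{second} give
\[
h^0(u)=\cL h^0(u)+M^0(u)=\Gamma(\id+h^0)(u)-u+M(u)+O(\kappa D).
\]
By \eqref{approx}, $h$ satisfies the same relation. So $|h(u)-h^0(u)|\leq a\|h-h^0\|_U+C\kappa D$ for these $u$. For $u\leq CD$, both $h(u)$ and $h^0(u)$ are $O(D)$ by \eqref{size}. It follows that $\|h-h^0\|_U\leq CD$, which proves (iii).

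Finally, $\phi=h-M+O(\kappa D)=\cQ M^0+O(D)$. Part (iv) follows from \eqref{Qmod}, since $\kappa(K^2+K)\leq C$ and $\ell\log(e/\ell)\leq C\ell^{3/4}$.
\end{proof}

\section{Strong approximation}\label{sec:strong}

Part (iv) of Proposition \ref{pathwise} says that the clock is smoother than a Brownian path. The next lemma, proved in Appendix \ref{app:clock}, shows that such a clock can be removed at logarithmic cost by changing the Brownian motion.

\begin{lemma}\label{clock}
Let $B$ be a Brownian motion, and let $(A(u))_{u\geq0}$ be a non-decreasing family of finite stopping times with $A(0)=0$. Put $\phi=A-\id$. There is a Brownian motion $\tilde B$ on the same space with the following property. For all $U,R\geq1$, outside an event of probability at most $CUe^{-cR}$, the condition
\begin{equation}\label{clockhyp}
|\phi(u)-\phi(u-m)|\leq\sqrt{Rm}\,(m/u)^{1/4}+R\qquad\text{for all }0<m\leq u\leq U
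\end{equation}
implies that $\|B\circ A-\tilde B\|_U\leq CR$.
\end{lemma}

For MDLA we also need the following bound, proved in Section \ref{sec:lost}.

\begin{proposition}\label{lost}
There is an absolute constant $C$ such that $\{L(U)\leq C\kappa D\}$ is typical.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
The times $\Gamma(\hat X)(u)$ need not be stopping times for $B$, so we first construct a substitute. Let
\[
P'(v)=\max_{w\leq v}(w+B(w)),\qquad A^{0}=0,\qquad A^{n+1}=\Gamma(P'\circ A^n).
\]
The sequence $A^n$ is increasing. Almost surely there is $D'<\infty$ with $P'(v)\leq(1+\kappa/2)v+\kappa D'$ for all $v$. Then \eqref{super} gives $A^n(u)\leq(2-\kappa)u+2aD'$ by induction. So $A^n$ increases to a finite limit $A'$, with $A'(0)=0$, and $X':=P'\circ A'$ satisfies $\Gamma(X')=A'$.

The event $\{A'(u)\leq v\}$ is the event that $A^n(u)\leq v$ for all $n$. It is unchanged if $P'$ is replaced by $P'(\cdot\wedge v)$ in the iteration. Thus $A'(u)$ is a stopping time for $B$. Apply Lemma \ref{clock} to $\kappa B(\cdot/\kappa^2)$ and $\kappa^2A'(\cdot/\kappa^2)$, and write the resulting Brownian motion as $\kappa\tilde B(\cdot/\kappa^2)$.

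Now take parameters as in \eqref{params}. Assume \eqref{T1}--\eqref{T3} and the event of Proposition \ref{lost}. Lemma \ref{apriori} applies to both $\hat X$ and $X'$. By \eqref{kurtz} and \eqref{T3}, $\hat X$ satisfies \eqref{approx}. So does $X'$, because for $v\leq4U$,
\[
0\leq P'(v)-v-B(v)\leq\sup_{m\geq0}\big(\kappa\sqrt{Dm}+\kappa D-m\big)\leq2\kappa D .
\]
Proposition \ref{pathwise} gives
\[
\|\hat X-X'\|_U\leq CD,\qquad\|X'-\id-\cR(B\circ A')\|_U\leq CD .
\]
Its part (iv) gives \eqref{clockhyp} for the rescaled clock, with $(\kappa^2U,CR)$ in place of $(U,R)$. On a further typical event we therefore have $\|B\circ A'-\tilde B\|_U\leq CR/\kappa=C\kappa D$. As $\cR$ has norm $1/\kappa$,
\begin{equation}\label{final}
\PP\big(\|\hat X-\id-\cR\tilde B\|_U>CD\big)\leq C(\kappa^2U)^Ce^{-cR}.
\end{equation}

Given $u,x\geq0$, take $R=C_0(\log(2+\kappa^2u)+x)$ and $U=u\vee R\kappa^{-2}$. If $C_0$ is large, then \eqref{params} holds and the right side of \eqref{final} is at most $e^{-x}$. To return to the original scale, note that $\zeta_t=a\hat X(u)$ for $u=K\sqrt t/a$, and that $\kappa^2u\leq C\sqrt{\kappa^3t}$ by \eqref{sizes}. Finally, $a\cR\tilde B(u)$ is the process \eqref{defG} for the Brownian motion $\beta_v=\sqrt{a/K}\,\tilde B(Kv/a)$. The almost sure statement follows from the Borel--Cantelli lemma along $t=2^j$.
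\end{proof}

\begin{proof}[Proof of \eqref{defsigma} and Corollary \ref{cor}]
Let $\chi(\theta)=1+\int_\theta^1\rho$. Then
\[
G_t=\sqrt{aK}\int_0^{\sqrt t}\chi(v/\sqrt t)\,\dd\beta_v,
\]
so $G_t$ has variance $aK\sqrt t\int_0^1\chi^2$. By \eqref{recur}, \eqref{rhofacts} and analytic continuation, $\int_0^1\chi(\theta)\theta^{z-1}\dd\theta=I(z)/I(z+2)$ for $\operatorname{Re}z>0$. The Mellin--Plancherel formula gives \eqref{defsigma}. As $\rho$ is non-decreasing with integral $a/\kappa$, we have $1-\theta\leq\kappa\chi(\theta)\leq1$. Hence
\begin{equation}\label{sigmasize}
\sigma_a\asymp\sqrt{aK}/\kappa\asymp a\kappa^{-5/4}.
\end{equation}

The bound in (i) is now Theorem \ref{main} with $x=\log(2+\kappa^3t)$. Conversely, $\zeta_t\geq0$ forces $\Xi_{a,t}\geq-C(\kappa^3t)^{1/4}$. This rules out a normal limit if $\kappa^3t$ is bounded along a subsequence.

As $a\to1$ we have $K\to\infty$ and $\kappa K^2=K^2I(2)\to1$. The term $n=0$ of \eqref{defrho} equals $K^2/a$, and $\int_0^1\kappa\rho=a$. So $\kappa\rho\to1$ in $L^1(0,1)$. Since $\sqrt{aK}\sim\kappa^{-1/4}$, part (ii) follows from Theorem \ref{main} and self-similarity.

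For (iii), note that $G_t$ is a fixed continuous linear functional of $(\beta_{\theta\sqrt t})_{\theta\leq1}$. The image of the Cameron--Martin unit ball under this functional is $[-\sigma_a,\sigma_a]$. Apply Strassen's theorem \cite{Strassen} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{optimal}]
We use an argument of Erd\H os--R\'enyi type. Write $K\sqrt t+G_t=a(u+\cR\tilde B(u))$ as above. Let $U=2^j$ and $m=\frac14\log U$. A Brownian increment over time $m$ is below $-2m$ with probability at least $c(mU)^{-1/2}$. Consider disjoint intervals of length $m$ in $[U/2,U]$. Almost surely, for all large $j$, the function $u+\tilde B(u)$ decreases by at least $m$ across one of them.

Also, for large $j$, $\tilde B$ is within $C\sqrt{\log U}$ on $[0,U]$ of its linear interpolation at the integers, and this interpolation satisfies the hypothesis of Lemma \ref{smooth} with $\sigma=C\sqrt{\log U}$. By \eqref{Qmod}, $\cQ\tilde B$ changes by $o(m)$ across the interval. Since $\zeta$ is non-decreasing, the error at one of its endpoints is at least $(a/2-o(1))m$. This proves the first claim, as $\log u\sim\frac12\log t$.

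At $t=\kappa^{-3}$, the mean and standard deviation of $K\sqrt t+G_t$ are both of order $a\kappa^{-2}$, by \eqref{sizes} and \eqref{sigmasize}. So this variable is below $-a\kappa^{-2}$ with probability at least $c$, whereas $\zeta_t\geq0$.
\end{proof}

\section{Application to 1D-MDLA}\label{sec:mdla}

In this section $L$, $P$, $T_n$ and $\cF_t$ refer to $\bar X$. Define
\[
Y^*_t=\max_{s\leq t}(\bar X_s+W_s),\qquad S_t=Y^*_t-\bar X_t-W_t,\qquad V(t,x)=a\,\PP^W(S_t<x).
\]
By Lemma \ref{explore} and time reversal, $V(t,x)$ is the conditional intensity of surviving particles at distance $x>0$ from the barrier, as in \cite{Sly,BFH}. It is non-decreasing in $x$ and at most $a$. Between jumps it evolves by the heat flow killed at $0$.

Let $\Delta_n=T_{n+1}-T_n$. Given $\cF_{T_n}$ and $\Delta_n$, the number $l_n$ of particles lost at $T_{n+1}$ is Poisson with mean
\[
\nu_n=\int_0^1V(T_{n+1}-,x)\,\dd x\leq1 .
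\]
In time $r$, the killed heat flow fixes the function $x$, and sends the constant $1$ to a function bounded by $1\wedge(x/\sqrt r)$. The mass that it removes is $\EE^W\int_0^{W_r^*}V\,\dd x$. So if $V(T_n,x)\leq b(x+r_0)$ for all $x>0$, with $b$ and $r_0$ known at time $T_n$, then
\begin{equation}\label{heat}
\nu_n\leq b\big(1+r_0(1\wedge\Delta_n^{-1/2})\big),\qquad\PP(\Delta_n\leq r\mid\cF_{T_n})\leq b(r+r_0\sqrt r).
\end{equation}

\subsection{A uniform bound on the number of lost particles}\label{sec:lost}

We use the parameters \eqref{params}. Let $T=(U/K)^2$, and define the non-decreasing process
\[
Z_t=\kappa\bar X_t+L_t .
\]
We first show that there is a depleted layer, of width of order $Z_t$, in front of the barrier. The feedback is therefore weak on smaller scales, however close $a$ is to $1$.

\begin{lemma}\label{layer}
There is an absolute constant $c_0\in(0,1)$ such that, on the event \eqref{T1}, if $Z_t\geq4\kappa D$ then $V(t,x)\leq1-c_0$ for $x\leq Z_t/4$.
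\end{lemma}

\begin{proof}
Put $A=\Gamma(\bar X)$, $M=P(A)-A$ and $H_s=\EE^WS_s$. By \eqref{kurtz},
\[
aH=A-a\bar X=Z-M .
\]
By \eqref{T1}, $|M|\leq(Z+|M|)/8+\kappa D$, so $|M_s|\leq Z_t/2$ for $s\leq t$. Hence $aH_t\geq Z_t/2$, and $H_s\leq3H_t$ for all $s\leq t$.

Between jumps of $\bar X$, the process $S$ is a reflected Brownian motion under $\PP^W$, so $\EE^WS^2$ grows at unit rate. At a jump, $S$ is replaced by $(S-1)_+$, which lowers $S^2$ by at most $2S$. Writing $q=\EE^WS_t^2$, we deduce that
\[
q\geq r-6H_t(\bar X_t-\bar X_{t-r})\qquad\text{for }0\leq r\leq t.
\]
By time reversal, $S_t$ is stochastically dominated by $\sup_{r\geq0}\big(W_r-(r-q)_+/(6H_t)\big)$. This is at most $W^*_q$ plus an exponential variable of mean $3H_t$. By Cauchy--Schwarz,
\[
q^2\leq H_t\,\EE^WS_t^3\leq CH_t(q^{3/2}+H_t^3),
\]
so $q\leq CH_t^2$. The Paley--Zygmund inequality gives $\PP^W(S_t\geq H_t/2)\geq c_0$, and $H_t/2\geq Z_t/4$.
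\end{proof}

Put $R'=R\kappa^{-1/3}$, so that $1\leq R'\leq\kappa D$. The event
\begin{equation}\label{T4}
P(v')-P(v)\leq(1+c_0/4)(v'-v)+R'\qquad\text{for all }0\leq v\leq v'\leq4U
\end{equation}
fails with probability at most $CUe^{-cR'}$, by an exponential martingale started from each integer. So it is typical. On \eqref{T1}, Lemma \ref{apriori} gives $\bar X_T\leq4U$ and $\Gamma(\bar X)_T\leq4U$. The jumps of $\Gamma(\bar X)$ are at most $1$. Hence, on \eqref{T1} and \eqref{T4}, the jumps of $Z$ in $[0,T]$ are at most $2+R'$.

\begin{lemma}\label{linear}
There are absolute constants $C_2\geq8$ and $C$ such that, on \eqref{T1} and \eqref{T4}, if $t\leq T$ and $Z_t\geq C_2\kappa D$ then
\[
V(t,x)\leq C(x+R')/Z_t\qquad\text{for all }x>0 .
\]
\end{lemma}

\begin{proof}
Let $z=Z_t/2$ and $\ell=c_1z^2$, with $c_1$ small. Consider any $s\leq t$ with $Z_s\geq z$, and put
\[
f_r=\bar X_{s+r}-\bar X_s,\qquad n_r=f_r+L_{s+r}-L_s,\qquad\Psi(y)=\int_0^yV(s,x)\,\dd x .
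\]
Since $\Psi(y)=a\EE^W(y-S_s)_+$, the independence of Brownian increments gives
\[
\alpha_r:=\Gamma(\bar X)_{s+r}-\Gamma(\bar X)_s=\EE^W\Psi\Big(\max_{w\leq r}(f_w+W_w)\Big).
\]
Take $\ell'\leq\ell\wedge(t-s)$ with $f_{\ell'}\leq z/8$. For $\lambda\in[0,1]$, let $\varepsilon=\sup_{r\leq\ell'}(n_r-n_{\lambda^2r})$. For $r\leq\ell'$,
\[
\max_{w\leq r}(f_{\lambda^2w}+\lambda W_w)\geq\max_{w\leq r}(f_w+W_w)-\varepsilon-(1-\lambda)W^*_\ell .
\]
By Lemma \ref{layer}, $\EE^WV(s,z/8+W^*_\ell)\leq1-c_0/2$ when $c_1$ is small. Brownian scaling and the monotonicity of $V(s,\cdot)$ therefore give
\[
\alpha_r-\alpha_{\lambda^2r}\leq(1-c_0/2)\varepsilon+(1-\lambda)\sqrt\ell .
\]
By \eqref{kurtz} and \eqref{T4}, $\varepsilon\leq(1-c_0/4)\varepsilon+2(1-\lambda)\sqrt\ell+R'$. With $C_3=8/c_0$, we obtain
\begin{equation}\label{local}
n_{\ell'}-n_{\lambda^2\ell'}\leq C_3\big((1-\lambda)\sqrt\ell+R'\big).
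\end{equation}
For $\lambda=0$ this gives $n_{\ell'}\leq z/8-1$, if $c_1$ is small and $C_2$ is large. As $f$ has unit jumps, it can never exceed $z/8$ on $[0,\ell\wedge(t-s)]$. So \eqref{local} holds for $\ell'=\ell\wedge(t-s)$.

Let $s_0$ be the first time at which $Z\geq z$. Then $Z_{s_0}\leq z+2+R'\leq3z/2$. If $t\leq s_0+\ell$, the above bound with $s=s_0$ would give $Z_t\leq3z/2+z/8<2z$, which is false. We may therefore take $s=t-\ell$, and \eqref{local} yields
\[
\bar X_t-\bar X_{t-\ell+r}\leq C_3(\sqrt\ell-\sqrt r+R')\qquad\text{for }0\leq r\leq\ell .
\]
By \eqref{similarity}, $V(t,x)\leq F_{C_3}\big((x+C_3R')/\sqrt\ell\big)\leq C(x+R')/z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lost}]
Let $b_n=C_4/(\kappa(n+D))$. Call $n$ \emph{regular} if $V(T_n,x)\leq b_n(x+R')$ for all $x>0$; this event is in $\cF_{T_n}$. Since $Z_{T_n}\geq\kappa n$, we can choose $C_4$ so that, on \eqref{T1} and \eqref{T4}, every $n$ with $T_n\leq T$ and $Z_{T_n}\geq C_2\kappa D$ is regular. On these events,
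\[
L_T\leq C_2\kappa D+2+R'+\Sigma,\qquad\Sigma:=\sum_{1\leq n\leq4U}l_n\mathbf 1_{\{n\text{ regular}\}} .
\]
For regular $n$, \eqref{heat} gives
\[
\EE\big(1\wedge\Delta_n^{-1/2}\mid\cF_{T_n}\big)\leq\int_0^1\big(1\wedge2b_nR'y^{-2}\big)\dd y\leq C\sqrt{b_nR'} .
\]
Using $\nu_n\leq1$ and \eqref{heat} again,
\[
\EE(e^{l_n}\mid\cF_{T_n})=\EE(e^{(e-1)\nu_n}\mid\cF_{T_n})\leq1+Cb_n+C(b_nR')^{3/2}.
\]
By \eqref{params},
\[
\sum_{1\leq n\leq4U}\big(b_n+(b_nR')^{3/2}\big)\leq\frac C\kappa\log\Big(1+\frac{4U}D\Big)+C\Big(\frac{R'}\kappa\Big)^{3/2}D^{-1/2}\leq\frac{CR}\kappa=C\kappa D .
\]
Successive conditioning gives $\EE e^\Sigma\leq e^{C\kappa D}$. Hence $\PP(\Sigma>(C+1)\kappa D)\leq e^{-\kappa D}\leq e^{-R}$.
\end{proof}

\subsection{The distance between the two barriers}\label{sec:gap}

From now on $a$ is fixed, and constants may depend on it. We saw in the proof of Theorem \ref{main} that Proposition \ref{pathwise} applies to $\bar X$ on a typical event. Take $U=2^j$ and $R=C\log U$ in its part (ii), and use $\sqrt{m\log t}\leq m/\log t+\log^2t$. Almost surely as $t\to\infty$, uniformly in $s\leq t$,
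\begin{equation}\label{incr}
\bar X_t-\bar X_s=(K+o(1))(\sqrt t-\sqrt s)+O(\log^2t).
\end{equation}
In particular $T_n\sim(n/K)^2$. Compare with \eqref{similarity} for $b=K\pm o(1)$, and recall that $aF_K'(0)=K$. This gives, almost surely and uniformly in $x$,
\begin{equation}\label{Vsharp}
\begin{aligned}
\sqrt t\,V(t,x)&\leq(K+o(1))(x+C\log^2t)&&\text{for }x>0,\\
\sqrt t\,V(t,x)&\geq(K-o(1))(x-C\log^2t)&&\text{for }0<x\leq t^{1/3}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lostlaw}
Almost surely, $L_t/\log t\to K^2/4$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_n>\sqrt n$. Apply \eqref{Vsharp} at $t=T_{n+1}-\sqrt n$, and run the killed heat flow for time $\sqrt n$. On $[0,1]$, the linear term is preserved and the term $\log^2t$ becomes $O(n^{-1/4}\log^2n)$. The contribution of the region $x>t^{1/3}$ is smaller than any power of $1/n$. Hence
\[
\nu_n=\frac{K+o(1)}{2\sqrt{T_{n+1}}}=\frac{K^2+o(1)}{2n}.
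\]
For all large $n$, \eqref{heat} and \eqref{Vsharp} give $\nu_n\leq Cn^{-1}\log^2n$ and $\PP(\Delta_n\leq\sqrt n\mid\cF_{T_n})\leq Cn^{-1/2}$. So the series $\sum_n n^{-1}\log^2n\,\mathbf 1_{\{\Delta_n\leq\sqrt n\}}$ has a finite compensator, and converges almost surely. It follows that $\sum_{i\leq n}\nu_i\sim\frac12K^2\log n$.

The martingale $\sum_{i\leq n}(l_i-\nu_i)$ has conditional variances $\nu_i$. By the martingale strong law, $L_{T_n}\sim\frac12K^2\log n\sim\frac14K^2\log T_n$.
\end{proof}

Fix $\gamma>0$. For $t=2^j$ let $d=\gamma\log t$, and set
\[
\cB_s=\cA_s(\bar X+d)\setminus\cA_s(\bar X),\qquad N_s=\Pi(\cB_s).
\]
Thus $N_s$ counts the survivors which have been within distance $d$ of the barrier. The path $x-W$ lies in $\cB_s$ exactly when $Y^*_s<x\leq Y^*_s+d$. In particular $\mu(\cB_s)=ad$.

\begin{lemma}\label{strip}
Almost surely as $t=2^j\to\infty$,
\[
\sup_{s\leq t}N_s\leq(a+o(1))d,\qquad\inf_{t/2\leq s\leq t}N_s\geq(a-o(1))d .
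\]
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose $\vartheta\in(0,1/2)$ so that a Poisson variable of mean $ad$ deviates from its mean by more than $\epsilon d$ with probability at most $2t^{-2\vartheta}$. Consider the $O(t^\vartheta\log t)$ times $s_i=t^\vartheta(1+t^{-\vartheta})^i\leq4t$, $i\geq0$. By Lemma \ref{explore}, $N_{s_i}$ and $N_{T_n-}-1$ are Poisson with mean $ad$. Almost surely, for large $j$, these variables are all within $\epsilon d$ of $ad$, for every $i$ and every $n\leq t^\vartheta$.

For $s_i\leq s\leq s_{i+1}$, \eqref{incr} and \eqref{Vsharp} give, for large $j$,
\[
\mu(\cB_s\setminus\cB_{s_i})\leq ad\,\PP^W(Y_s^*>Y^*_{s_i})\leq d\,\EE^WV\big(s_i,\bar X_s-\bar X_{s_i}+W^*_{s-s_i}\big)\leq t^{-\vartheta/3}.
\]
The same holds at $s-$. A Poisson variable of mean at most $t^{-\vartheta/3}$ exceeds $6/\vartheta$ with probability at most $t^{-2}$. By Lemma \ref{explore} and the Borel--Cantelli lemma, for large $j$,
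\begin{equation}\label{young}
\Pi(\cB_s\setminus\cB_{s_i})\leq1+6/\vartheta
\end{equation}
whenever $s=s_{i+1}$, or $s=T_n-$ with $n\leq t$ and $T_n\in(s_i,s_{i+1}]$.

The process $N$ is non-decreasing between jumps of $\bar X$. For $s\leq t$ we thus have $N_s\leq N_{T_n-}$, where $T_n$ is the next jump time. For large $j$ we have $n\leq t$ and $T_n\leq2t$, and either $n\leq t^\vartheta$ or $T_n>t^\vartheta$. In both cases $N_s\leq(a+\epsilon)d+1+6/\vartheta$.

For $s_i\leq s\leq s_{i+1}$ we have $\cB_s\supset\cB_{s_i}\cap\cB_{s_{i+1}}$. By \eqref{young}, $N_s\geq N_{s_{i+1}}-1-6/\vartheta$. As $\epsilon$ was arbitrary, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
We first check that $\bar X\leq X$. Suppose that this first fails at time $t$. Each of the $\bar X_t$ particles which moved $\bar X$ was, at some time $s\leq t$, at the position $\bar X_{s-}\leq X_s$. So all of them lie in $\cA_t(X)$, and $X_t\geq\bar X_t$, a contradiction. Consequently
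\begin{equation}\label{difference}
X_s-\bar X_s=L_s+\Pi\big(\cA_s(X)\setminus\cA_s(\bar X)\big).
\end{equation}

For the upper bound, let $\gamma>K^2/(4\kappa)$. By Lemmas \ref{lostlaw} and \ref{strip}, for large $t=2^j$ and all $s\leq t$,
\[
\Pi(\cA_s(\bar X+d))=\bar X_s+L_s+N_s\leq\bar X_s+d .
\]
This implies $X\leq\bar X+d$ on $[0,t]$, as in \cite[Lemma 2.1]{BFH}. Indeed, suppose that $X$ first crosses this barrier at time $s$. When its staircase reaches height $\bar X_s+d$, it has swept at most $\bar X_s+d$ points, so it cannot rise further. Hence $\limsup(X_s-\bar X_s)/\log s\leq K^2/(4\kappa)$.

For the lower bound, let $\gamma_*=\liminf(X_s-\bar X_s)/\log s$. This is finite, and it is positive by \eqref{difference} and Lemma \ref{lostlaw}. Fix a rational $\gamma>0$ and put $r=t/\log^8t$. Since $\bar X$ is non-decreasing, $\EE^WS_r\leq\sqrt r$, and
\[
\mu(\cB_r\cap\cB_{t/2})\leq d\,\PP^W(Y^*_{t/2}<Y_r^*+d)\leq\frac{Cd\,(\EE^WS_r+d)}{\sqrt t}\leq\frac C{\log^3t}.
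\]
By Lemma \ref{explore} and the Borel--Cantelli lemma, this set contains no particle for large $t=2^j$. The same is then true of its subsets $\cB_r\cap\cB_s$, for $s\geq t/2$.

Suppose now that $\gamma<\gamma_*$. For large $t$ we have $X\geq\bar X+d$ on $[r,t]$. For $s\in[t/2,t]$, a path in $\cB_s\setminus\cB_r$ first reaches $\bar X+d$ during $(r,s]$, so it lies in $\cA_s(X)\setminus\cA_s(\bar X)$. By \eqref{difference}, $X_s-\bar X_s\geq L_s+N_s$ on $[t/2,t]$. The two lemmas give $\gamma_*\geq K^2/4+a\gamma$. Letting $\gamma\uparrow\gamma_*$ yields $\gamma_*\geq K^2/(4\kappa)$.

Since $\xi_t-\bar\xi_t=a(X-\bar X)_{t/a^2}$, the theorem follows.
\end{proof}

\appendix
\section{Proof deferred from Section \ref{sec:det}}\label{app:second}

Constants are again absolute in both appendices.

\begin{proof}[Proof of Proposition \ref{second}]
For $s\in[0,1]$, put $Y_s=K\sqrt s+W_s$ and $g_s=(K/u)h(u\sqrt s)$. Let $\delta=K\sigma/\sqrt u$, so that
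\[
|g_s-g_{s'}|\leq\delta\big(|\sqrt s-\sqrt{s'}|^{1/2}+K^2|s^{1/4}-s'^{1/4}|\big).
\]
By \eqref{sizes}, the assumption on $u$ makes $k\delta$ as small as we wish. By scaling, the quantity to be bounded is $(au/K)\EE\Theta$, where
\[
\Theta=\max_{[0,1]}(Y+g)-Y_\tau-g_\tau\geq0 .
\]
It suffices to show that $\EE\Theta\leq Ck\delta^2$.

\underline{Step 1:} Call $J_1=[p,p+\ell]$ and $J_2=[q-\ell,q]$ a \emph{pair} if they are dyadic subintervals of $[0,1]$ of the same length $\ell$, with $4\ell\leq q-p\leq10\ell$. Any two points $s<s'$ lie in the two intervals of some pair: choose $\ell$ with $4\ell\leq s'-s<8\ell$. For a pair, put $y=1-p$ and $z=1+K^2y$. Considering the cases $q\geq1/2$ and $q<1/2$, we see that $\ell/q\leq y$. So $K^2\ell/q\leq z$, and the oscillation of $g$ on $[p,q]$ is at most
\[
\omega:=Ck\delta\sqrt{z\ell}\;q^{-1/4}.
\]
As $k\delta$ is small, $\omega\leq\sqrt{z\ell}\,q^{-1/4}$ and $K\omega\leq z/32$.

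If $\Theta>0$, choose a pair containing $\tau$ and a maximiser of $Y+g$, one in each interval. Then $\Theta\leq\omega$, and the event
\[
E=\Big\{\max_{J_1}Y\wedge\max_{J_2}Y\geq\max_{[0,1]}Y-\omega\Big\}
\]
occurs. Thus $\EE\Theta\leq\sum\omega\,\PP(E)$, the sum being over all pairs.

\underline{Step 2:} Fix a pair, and let $W'_s=W_s+\frac K2(s-p-\ell)_+$. Then $Y-W'$ is deterministic and non-decreasing on $[0,1]$. The process $W'$ is a Brownian motion under the measure $\PP'$ given by
\[
\frac{\dd\PP}{\dd\PP'}=\exp\Big(\frac K2(W'_1-W'_{p+\ell})-\frac{K^2}8(y-\ell)\Big).
\]
Let $\eta=\max_{J_1}W-W_{p+\ell}$, so that $\EE'e^{K\eta}\leq2e^{K^2\ell/2}$. On $E$ we have
\[
W'_1-W'_{p+\ell}\leq Y_1-Y_{p+\ell}\leq\eta+\omega .
\]
Moreover, $E$ is contained in each of the events
\begin{gather*}
E_1=\Big\{\max_{[0,p]}Y\leq\max_{J_1}Y+\omega\Big\},\qquad E_2=\Big\{\big|\max_{J_1}Y-\max_{J_2}Y\big|\leq\omega\Big\},\\
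E_3=\Big\{\max_{[q,1]}W'\leq\max_{J_2}W'+\omega\Big\}.
\end{gather*}
Both $E_1$ and $\eta$ depend only on the increments before $p+\ell$, and $E_3$ only on those after $q-\ell$. Given all of these increments, $E_2$ confines the Gaussian increment across the gap to an interval of length $2\omega$. This has probability at most $\omega/\sqrt\ell$. By Cauchy--Schwarz and $y\geq4\ell$,
\[
\PP(E)\leq C e^{K\omega/2-K^2(y-3\ell)/8}\,\frac\omega{\sqrt\ell}\,\PP(E_1)^{1/2}\,\PP'(E_3)\leq Ce^{-z/64}\,\frac\omega{\sqrt\ell}\,\PP(E_1)^{1/2}\,\PP'(E_3).
\]
Condition on the increments in $J_1$ and use \eqref{similarity}. Similarly, condition on the increments in $J_2$ and use the reflection principle. This gives
\begin{align*}
\PP(E_1)&\leq\frac{Ck(\sqrt\ell+K\ell/\sqrt q+\omega)}{\sqrt q}\leq Ck\sqrt{z\ell}\;q^{-3/4},\\
\PP'(E_3)&\leq\frac{C(\sqrt\ell+\omega)}{\sqrt y}\leq C\sqrt{z\ell/y}\;q^{-1/4}.
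\end{align*}
Here we used $p\geq q/11$ and $1-q\geq y/11$. These inequalities fail only when $p=0$ or $q=1$ respectively, and the corresponding bound is then trivial. Altogether,
\[
\omega\,\PP(E)\leq C\delta^2k^{5/2}\,\ell^{5/4}q^{-9/8}y^{-1/2}e^{-K^2y/100}.
\]

\underline{Step 3:} For each $\ell$, the numbers $q$ and $y$ are multiples of $\ell$, and each value is taken by at most seven pairs. If $q\leq1/2$ then $y\geq1/2$, so $k^{5/2}y^{-1/2}e^{-K^2y/100}\leq C$. These pairs contribute at most $C\delta^2\sum_\ell\ell^{1/8}\leq C\delta^2$. The pairs with $q>1/2$ contribute at most
\[
C\delta^2k^{5/2}\sum_\ell\ell^{1/4}\int_\ell^1y^{-1/2}e^{-K^2y/100}\dd y\leq C\delta^2k^{5/2}\int_0^1y^{-1/4}e^{-K^2y/100}\dd y\leq Ck\delta^2 .\qedhere
\]
\end{proof}

\section{Proof deferred from Section \ref{sec:strong}}\label{app:clock}

\begin{proof}[Proof of Lemma \ref{clock}]
We replace $A$ by a Lipschitz clock, and then straighten this clock one dyadic scale at a time. Each modification changes the path only inside short intervals, so errors do not accumulate in time.

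\underline{Step 1: a Lipschitz clock.} Let $(\mathcal H_v)$ be the filtration of $B$. Set $\psi=0$ on $(-\infty,0]$. For integers $n\geq0$, put $\sigma_n=n+\psi(n)$ and
\[
\psi(n+1)=\psi(n)+\begin{cases}1/20&\text{if }A(n)>\sigma_n,\\-1/20&\text{otherwise,}\end{cases}
\]
and interpolate $\psi$ linearly. By induction, $\sigma_n$ is a stopping time and $\psi(n+1)$ is $\mathcal H_{\sigma_n}$-measurable.

Condition \eqref{clockhyp} implies that $|\phi(u)-\phi(u-m)|\leq m/20+CR$. Suppose that $\psi(n)<\phi(n)$, where $n\leq U$. Let $n_0<n$ be the last earlier integer with $\psi(n_0)\geq\phi(n_0)$. Then
\[
\psi(n)\geq\phi(n_0)+(n-n_0-2)/20\geq\phi(n)-CR .
\]
The opposite case is symmetric. So \eqref{clockhyp} implies
\begin{equation}\label{track}
\|\psi-\phi\|_U\leq CR .
\end{equation}

For $j\geq0$ and $m=2^j$, let $\alpha_j$ be the linear interpolation on $m\mathbb N_0$ of $u\mapsto u+\psi(u-8m)$. It is the identity on $[0,8m]$. Let $\alpha_{j+1/2}$ be the piecewise linear function which agrees with $\alpha_j$ at the even multiples of $m$, and with $\alpha_{j+1}$ at the odd ones. For $w\in m\mathbb N_0$,
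\begin{equation}\label{clockdiff}
|\alpha_j(w)-\alpha_{j+1}(w)|\leq\osc\big(\psi;[w-17m,w-8m]\big)\leq9m/20 .
\end{equation}
Hence all these clocks have slopes in $[1/2,3/2]$.

The variables $\alpha_0(u)=u+\psi(u-8)$ are bounded stopping times. So $M_0=B\circ\alpha_0$ is a continuous martingale with bracket $\alpha_0$, in the filtration $(\mathcal H_{\alpha_0(u)})$. Since $\alpha_0(n)\geq\sigma_{n-1}$, the path $\psi|_{[0,n]}$ is known in this filtration at each integer time $n$.

\underline{Step 2: changing the clock.} Let $M$ be a continuous $(\cG_u)$-martingale with bracket $\alpha$, and let $\alpha'$ be another clock. Let $J=[p,p+2m]$. Suppose that $\alpha$ and $\alpha'$ agree at the ends of $J$, are linear on each half of $J$, and are $\cG_p$-measurable on $J$. Write $s_1,s_2$ and $s_1',s_2'$ for their slopes, assumed to lie in $[1/2,3/2]$. Note that $s_1+s_2=s_1'+s_2'$.

Given $\cG_p$, the process $M$ has independent Gaussian increments on $J$. It therefore has the L\'evy decomposition
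\begin{equation}\label{levy}
M(u)=M(p)+\frac{\alpha(u)-\alpha(p)}{(s_1+s_2)m}\,N_0+\sqrt{s_1s_2}\,\Big(1-\frac{|u-p-m|}m\Big)N_1+\sqrt{s_1}\,b_1(u)+\sqrt{s_2}\,b_2(u).
\end{equation}
Here $N_0$ and $N_1$ are centred normal variables of variances $(s_1+s_2)m$ and $m/(s_1+s_2)$. The processes $b_1,b_2$ are standard Brownian bridges on the two halves, extended by zero. The four are conditionally independent, and their laws depend on the slopes only through $s_1+s_2$.

Define $M'$ on $J$ by \eqref{levy}, with $\alpha',s_1',s_2'$ in place of $\alpha,s_1,s_2$. Given $\cG_p$, it has independent centred Gaussian increments with variance function $\alpha'$. It agrees with $M$ at the ends of $J$. Each of $N_0,N_1,b_1,b_2$ is bounded by $C\osc(M;J)$, so
\begin{equation}\label{hat}
\sup_J|M'-M|\leq\frac Cm\,|\alpha'(p+m)-\alpha(p+m)|\,\osc(M;J).
\end{equation}
Carry this out on consecutive intervals $J$. Then $M'$ is a continuous martingale with bracket $\alpha'$, for the filtration
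\[
\cG'_u=\cG_p\vee\sigma(M'(w):w\leq u),\qquad p\leq u<p+2m .
\]
This filtration satisfies $\cG'_u\supset\cG_{u-2m}$.

\underline{Step 3: iteration.} With $m=2^j$, we pass from $(M_j,\alpha_j)$ to $(M_{j+1/2},\alpha_{j+1/2})$ using the intervals $[2im,(2i+2)m]$, $i\geq0$. We then pass to $(M_{j+1},\alpha_{j+1})$ using the intervals $[(2i+1)m,(2i+3)m]$, leaving the process and the filtration unchanged on $[0,m]$.

We check the measurability required in Step 2. Before either of these two steps, the filtration has been delayed by at most $\sum_{i<j}4\cdot2^i+2m<6m$. So $\psi|_{(-\infty,p-6m]}$ is known at time $p$. This determines $\alpha_j$ and $\alpha_{j+1}$ on $[p,p+2m]$, as required.

The two steps at level $j$ change nothing on $[0,7m]$. Hence $M_j$ is eventually constant in $j$ on each compact interval, and has bracket $u$ there. By L\'evy's characterisation, the limit $\tilde B$ is a Brownian motion.

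\underline{Step 4: the error.} Only levels with $m\leq u$ affect the value at $u$. The steps with $m\leq U$ use at most $CU$ intervals meeting $[0,U]$. Outside an event of probability $CUe^{-cR}$, we may thus assume that $\osc(M;J)\leq\sqrt{Rm}$ in every relevant application of \eqref{hat}.

Assume \eqref{clockhyp}. By \eqref{track} and the Lipschitz property of $\psi$, for $m\leq u\leq U$,
\[
\osc\big(\psi;[u-18m,u]\big)\leq C\min\big\{m,\ \sqrt{Rm}\,(m/u)^{1/4}+R\big\}.
\]
Combining this with \eqref{clockdiff} and \eqref{hat}, and summing over $m=2^j$, we obtain
\[
|\tilde B(u)-M_0(u)|\leq C\sum_{m\leq R}\sqrt{Rm}+C\sum_{R<m\leq u}\Big(R\,(m/u)^{1/4}+R\sqrt{R/m}\Big)\leq CR .
\]
Finally, $\|\alpha_0-A\|_U\leq CR$ by \eqref{track}. Outside a further event of probability $CUe^{-cR}$, the oscillation of $B$ is at most $R$ on every interval of length $CR$ which meets $[0,2U]$. Then $\|M_0-B\circ A\|_U\leq R$, which completes the proof.
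\end{proof}

\end{document}
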